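# A Short Derivation of the Models for the Quadratic Algebra of the Superintegrable System S3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalnins, Miller and Post classified the irreducible lowest weight representations of the quadratic algebra of a degenerate superintegrable system on the 2-sphere. They determined the unitary ones and realized them by differential and difference operators in one variable. We give a short proof of this result. One two-term identity in the differential operator model yields the spectrum, both difference operator models, their polynomial bases and the moments of their orthogonality measures. No property of the dual Hahn polynomials is assumed. The proof also supplies two families of unitary representations that are absent from the original list.

## 1 Introduction

A quantum Hamiltonian in two dimensions is second order superintegrable if it commutes with three algebraically independent operators of order at most two, itself included. These symmetries generate a quadratic algebra that acts on every energy eigenspace, so degeneracies and spectra can be read from its representations. Up to Stäckel equivalence there are 13 such systems with nonconstant potential [2]. See [3] for a survey and [4] for realizations of their algebras on functions of one variable, called models.

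Kalnins, Miller and Post [1] treated the system S3, with potential $\alpha/s_3^2$ on the 2-sphere. Their main result occupies Sections 2–4 of [1] and has three parts:

- the classification of the irreducible representations by the spectrum of the first order symmetry;
- the list of unitary representations that are finite dimensional or bounded below;
- differential and difference operator models, with explicit inner products.

We prove all three parts and collect them in the theorem at the end of Section 4. The rest of [1], on a position dependent mass system and on classical models, is not treated here.

In [1] the classification comes from solving recurrences for matrix elements. The differential model and the two difference models are then set up separately. The first inner product is sought through a differential equation for a weight, and the other two are quoted from the theory of dual Hahn and continuous dual Hahn polynomials. Other work shortens the first step. The algebra is that of Higgs [5], and it can be written as a deformed oscillator algebra [6] or generalized Weyl algebra [7]. It is also a Hahn algebra [8, 9], which gives the difference models once the recurrence, difference equation and orthogonality of those polynomials are known.

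Our simplification is to obtain all of this from the differential model. There a second order symmetry $Y$ satisfies

$$\big(Y+(p+k)^2\big)(1+t)^k=(k+\mu)(k+b)(1+t)^{k+1}$$

for certain constants $p,\mu,b$. This identity makes the map $g\mapsto g(Y)1$ explicit, and both difference models are pullbacks of the differential model under that map. The dual Hahn polynomials come from the binomial expansion of $t^n$ about $t=-1$. Their orthogonality functional is evaluation at $t=0$.

The individual devices are known. Section 2 is the standard argument of [6, 7], written out in full. Bases on which two generators are bidiagonal are Terwilliger's split bases [10], and they occur for hypergeometric differential operators in [11]. Vinet and Zhedanov [12] study orthogonal polynomials through Newton bases and their moments, and this is the work closest to Section 4. Absorbing a Newton polynomial into a gamma function weight is Wilson's method [13]. The only facts we import are standard properties of $\Gamma$ and the Chu–Vandermonde and Gauss sums for ${}_2F_1(1)$.

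## 2 The structure equations for S3

Fix the coupling constant $\alpha\in\mathbb C$ and the energy $H\in\mathbb C$, and write $\{A,B\}=AB+BA$. A representation is a complex vector space with operators $X,L_1,L_2$ such that

$$[L_1,X]=2L_2,\qquad [L_2,X]=-X^2-2L_1+H-\alpha,\qquad [L_1,L_2]=-\{L_1,X\}-\left(\tfrac12+2\alpha\right)X, \tag{1}$$

$$\tfrac13\left(X^2L_1+XL_1X+L_1X^2\right)+L_1^2+L_2^2+\left(\alpha-H-\tfrac23\right)L_1+\left(\alpha+\tfrac{11}{12}\right)X^2=\tfrac16(H+5\alpha). \tag{2}$$

Put

$$K=-iX,\quad Y=L_1+\alpha,\quad \sigma=H+\alpha,\quad W=\tfrac12(K^2+H-\alpha),\quad M=L_1-W,\quad A_\pm=\tfrac12(M\pm iL_2).$$

The original generators are recovered from $K$ and $A_\pm$ by

$$Y=A_++A_-+\tfrac12(K^2+\sigma),\qquad iL_2=A_+-A_-. \tag{3}$$

The first two relations in (1) say that $[K,M]=2iL_2$ and $[K,iL_2]=2M$, that is, $[K,A_\pm]=\pm2A_\pm$. Assume these. The third relation is $[Y,iL_2]=\{K,Y\}+\frac12K$. By (3) its left side is $2[A_-,A_+]+\{K,M\}$, so it reads

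$$2[A_-,A_+]=K\left(K^2+\sigma+\tfrac12\right). \tag{4}$$

Since $[K,[K,L_1]]=4M$, the first term of (2) is $-\frac12\{K^2,L_1\}+\frac23M$. Completing the square $M^2=(L_1-W)^2$ turns (2) into

$$M^2+L_2^2=W^2+\tfrac23W+\left(\alpha+\tfrac{11}{12}\right)K^2+\tfrac16(H+5\alpha),$$

or

$$8\{A_-,A_+\}=K^4+5K^2+2\sigma(K^2+1)+(H-\alpha)^2. \tag{5}$$

Solving (4) and (5) for the two products, we find that (1), (2) are equivalent to

$$[K,A_\pm]=\pm2A_\pm,\qquad A_\mp A_\pm=\Phi(K\pm1), \tag{6}$$

where $16\Phi(x)=x^4+(2\sigma-1)x^2+(H-\alpha)^2$. If $\alpha=p(1-p)$ and $H=q(1-q)$, then

$$16\Phi(x)=\big(x^2-(p+q-1)^2\big)\big(x^2-(p-q)^2\big). \tag{7}$$

Call $\lambda$ and $\lambda+2$ *linked* if $\Phi(\lambda+1)\neq0$. Chains of links divide $\mathbb C$ into classes, which we call *strings*. By (6), $A_+$ and $A_-$ are bijections between the eigenspaces of $K$ for linked eigenvalues. Hence a representation is irreducible if $K$ is diagonalizable and its eigenvalues are simple and form a string. Every string $S$ occurs: take a basis $e_\lambda$, $\lambda\in S$, put $e_\lambda=0$ off $S$, and set

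$$Ke_\lambda=\lambda e_\lambda,\qquad A_-e_\lambda=e_{\lambda-2},\qquad A_+e_\lambda=\Phi(\lambda+1)e_{\lambda+2}.$$

Conversely, let $v$ be an eigenvector of $K$ in an irreducible representation. By (6) the vectors $A_\pm^nv$, $n\ge0$, span an invariant subspace, and hence the whole space. So the eigenvalues of $K$ are simple and are consecutive terms of a progression with step 2. They include the whole string through the eigenvalue of $v$. If two eigenvalues $\lambda,\lambda+2$ were not linked, one of the two maps $A_\pm$ between their eigenlines would vanish, and the eigenvectors on one side would span a proper invariant subspace. Thus the spectrum is a string, and rescaling the eigenvectors gives the formulas above.

The representation is *bounded below* if its string has a first element $\mu$, the lowest weight. This includes every finite dimensional irreducible representation. Then $\Phi(\mu-1)=0$. By (7), after replacing $p$ by $1-p$ and $q$ by $1-q$ as needed, we have $\mu=p+q$. In the notation of [1], $p=\frac12-a$, so that

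$$\alpha=\tfrac14-a^2,\qquad H=\tfrac14-(\mu-1+a)^2. \tag{8}$$

Set $b=p+\frac12=1-a$ and $c=q+\frac12=\mu+a$. Then (7) becomes

$$\Phi(\mu+2n+1)=(n+1)(n+\mu)(n+b)(n+c),\qquad b+c=\mu+1. \tag{9}$$

Let $m$ be the least nonnegative integer zero of this polynomial in $n$, with $m=\infty$ if there is none. The string is $\{\mu+2n:0\le n\le m\}$. We denote the representation by $V(a,\mu)$.

Equations (3) and (6) are symmetric in $p$ and $q$. We may therefore interchange $(p,b)$ with $(q,c)$ in all formulas for $K,Y,L_2,A_\pm$, keeping the original $\alpha$ in $L_1=Y-\alpha$. Doing so if necessary, we assume that $(m+\mu)(m+b)=0$ when $m$ is finite.

## 3 Differential operator models

Let $\mathcal P_m$ be the space of polynomials in $t$ of degree at most $m$. With $D=d/dt$ and $N=tD$, define

$$K=2N+\mu,\qquad A_+=t(N+\mu)(N+b),\qquad A_-=(N+c)D. \tag{10}$$

Thus $A_+t^n=(n+\mu)(n+b)t^{n+1}$ and $A_-t^{n+1}=(n+1)(n+c)t^n$. These operators preserve $\mathcal P_m$ and satisfy (6) by (9), so they realize $V(a,\mu)$. With (3), they are the differential operator model of [1]. The same operators on the span of $t^n$, $n\in\nu+\mathbb Z$, realize any doubly infinite string for a suitable $\nu$. Strings bounded above are obtained from the symmetry $K\to-K$, $A_+\leftrightarrow A_-$.

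We now derive the main identity. Since $\frac12(K^2+\sigma)+p^2=(N+\mu)(N+b)+tA_-$, equation (3) factors as

$$Y+p^2=(1+t)\big[(N+\mu)(N+b)+(N+c)D\big].$$

In the variable $u=1+t$ the bracket is $(uD+\mu)(uD+b)-uD^2-2bD$. Therefore

$$\big(Y+(p+k)^2\big)u^k=(k+\mu)(k+b)u^{k+1},\qquad Ku^k=(2k+\mu)u^k-2ku^{k-1}. \tag{11}$$

For finite $m$, the eigenvalues of $Y=L_1+\alpha$ are thus

$$y_s=-(p+s)^2,\qquad s=0,\dots,m.$$

When they are distinct, (11) gives the eigenfunctions $u^s\,{}_2F_1(s+\mu,s+b;2p+2s+1;u)$, cut off at degree $m$.

Next we ask when $V(a,\mu)$ is *unitary*, that is, when $\mathcal P_m$ has an inner product for which $L_1,L_2,K$ are symmetric. In that case $M=\frac12[K,iL_2]$ is symmetric. So $H-\alpha$ is real, $A_\pm$ are mutually adjoint, and $\sigma$ is real by (5). Conversely, if $\alpha,H$ are real, $K$ is symmetric and $A_\pm$ are mutually adjoint, then $L_1,L_2$ are symmetric by (3).

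Unitarity therefore means that $\alpha,H,\mu$ are real, that the monomials are orthogonal, and that $h_n=\|t^n\|^2$ satisfies

$$(n+\mu)(n+b)h_{n+1}=(n+1)(n+\bar c)h_n,\qquad 0\le n<m.$$

Normalizing $h_0=1$, we get

$$h_n=\frac{n!\,(\bar c)_n}{(\mu)_n(b)_n}. \tag{12}$$

These numbers are positive exactly when

$$(n+\mu)(n+b)(n+c)>0,\qquad 0\le n<m. \tag{13}$$

By (8), the reality conditions leave two possibilities. One is that $\mu=1$ and $a\neq0$ is imaginary. Then $c=\bar b$, $m=\infty$, and (13) holds. The other is that $a$ and $\mu$ are real, and we solve (13) using $b+c=\mu+1$.

*Let $m=\infty$.* If $b$ and $c$ are both negative, so is $\mu$, and (13) fails at $n=0$. So either $\mu,b,c$ are all positive, or $\mu$ and exactly one of $b,c$ are negative. In the second case the two negative factors must change sign together, so the two numbers lie in one interval $(-n_0,1-n_0)$, with $n_0$ a positive integer. The third number is then automatically positive, and (13) holds.

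*Let $m$ be finite.* For $m=0$ there is no condition. For $m\ge1$, one of $\mu,b,c$ equals $-m$, and (13) says that the other two, $\xi\le\eta$, satisfy $\xi<1-m$ and $\eta>0$. If $\mu=-m$, then $\xi+\eta=1-m$, and the condition is that $b>0$ or $c>0$. If $b$ or $c$ equals $-m$, then $\xi=\mu$ and $\eta=\mu+m+1$, and the condition is $|\mu+m|<1$.

As in [1], the inner product can be written as an integral in $t=re^{i\theta}$, with $\zeta=r^2$ running over a complex contour. One closed contour serves for all unitary cases. If $\bar g$ is the polynomial whose coefficients are conjugate to those of $g$, then

$$\langle f,g\rangle=\frac1{4\pi^2i}\oint_{|\zeta|=2}\int_0^{2\pi}f(re^{i\theta})\,\bar g(re^{-i\theta})\,\rho(\zeta)\,d\theta\,d\zeta,\qquad \rho(\zeta)=\frac1\zeta\,{}_3F_2\!\left(\begin{matrix}1,1,\bar c\\ \mu,b\end{matrix};\frac1\zeta\right). \tag{14}$$

Indeed, $\rho(\zeta)=\sum_{n=0}^m h_n\zeta^{-n-1}$ converges for $|\zeta|>1$, and (14) is immediate for monomials. The reproducing kernel of the completed space is

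$$\sum_{n=0}^m\frac{(t\bar s)^n}{h_n}={}_2F_1(\mu,b;\bar c;t\bar s), \tag{15}$$

which has finite norm for $|s|<1$. For finite $m$ both series are cut off at $n=m$.

*Remark.* When $a<0<c$ one can instead integrate over the unit disc, with a weight proportional to $(1-\zeta)^{-2a-1}\,{}_2F_1(-a,1-\mu-2a;-2a;1-\zeta)$. Termwise integration and Gauss' sum give its moments as $n!\,\Gamma(-2a)\Gamma(n+c)/(\Gamma(n+\mu)\Gamma(n+b))$, in agreement with (12). This corrects the weight $\rho_1$ printed in [1], whose moments have order $n^{2a-2}$, whereas $h_n$ has order $n^{2a}$.

## 4 Difference operator models

Define $U:\mathbb C[y]\to\mathcal P_m$ by $Ug=g(Y)1$, so that $Y$ corresponds to multiplication by $y$. Put $y=-z^2$ and regard polynomials in $y$ as even polynomials in $z$. The Newton basis with nodes $y_j=-(p+j)^2$ is

$$g_k=\prod_{j=0}^{k-1}(y-y_j)=(p+z)_k(p-z)_k.$$

Iterating (11) gives

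$$Ug_k=(\mu)_k(b)_k\,(1+t)^k. \tag{16}$$

Hence $U$ is a bijection if $m=\infty$. If $m$ is finite, $U$ is onto and its kernel is the ideal generated by $g_{m+1}$. Expanding $t^n=(u-1)^n$ shows that $t^n=Uf_n$ for $n\le m$, where

$$f_n=(-1)^n\,{}_3F_2\!\left(\begin{matrix}-n,\ p+z,\ p-z\\ \mu,\ b\end{matrix};1\right). \tag{17}$$

These are the dual Hahn polynomials for $z=p+s$, and the continuous dual Hahn polynomials for $z=-ix$.

Let $T$ be the shift $z\to z+1$. We claim that $KU=U\hat K$, where

$$\hat K=\frac{(z+p)(z+q)}{2z}\,T-\frac{(z-p)(z-q)}{2z}\,T^{-1}. \tag{18}$$

By (11) and (16) it suffices to show that

$$\hat Kg_k=(2k+\mu)g_k-2k(k-1+\mu)(k-1+b)g_{k-1}. \tag{19}$$

For $k=0$ this is $\hat K1=\mu$. For $k\ge1$ put $d=p+k-1$. Then $g_k=(d^2-z^2)g_{k-1}$ and

$$\hat Kg_k=g_{k-1}\,\frac{R(z)-R(-z)}{2z},\qquad R(z)=(z+q)(p-1-z)(z+d)(z+d+1).$$

The quotient is linear in $z^2$. Its slope is the coefficient of $z^3$ in $R$, namely $-(2k+\mu)$. Since $R(-d)=0$, its value at $z=d$ is $R(d)/2d=-2k(k-1+\mu)(k-1+b)$, the case $d=0$ following by continuity. This proves (19).

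We have obtained the model $L_1=-z^2-\alpha$, $X=i\hat K$ and

$$L_2=\tfrac12[L_1,X]=\frac{i}{4z}\Big[(2z+1)(z+p)(z+q)\,T+(2z-1)(z-p)(z-q)\,T^{-1}\Big] \tag{20}$$

on $\mathbb C[y]/\ker U$. The structure equations hold because $U$ carries them over from Section 3. The substitutions $z=p+s$ and $z=-ix$ give the two difference models of [1], apart from some factors $\pm i$ in the formulas printed there.

Now let $V(a,\mu)$ be unitary. Since $Y$ is symmetric, $\langle Uf,Ug\rangle=\Lambda(f\bar g)$, where $\Lambda(g)=\langle g(Y)1,1\rangle$. Since the monomials are orthogonal, $\Lambda(g)$ is the value of $Ug$ at $t=0$. By (16),

$$\Lambda(f_n\bar f_{n'})=h_n\delta_{nn'},\qquad \Lambda(g_k)=(\mu)_k(b)_k. \tag{21}$$

This proves orthogonality. It remains to write down a measure with the moments $\Lambda(g_k)$.

*The finite dimensional case.* The symmetric operator $Y$ has the cyclic vector $1$, so $y_0,\dots,y_m$ are real and distinct. Thus $\mathbb C[y]/\ker U$ is the space of functions on these points. Newton's interpolation formula reads

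$$g\equiv\sum_{k=0}^m g_k\sum_{s=0}^k\frac{g(y_s)}{\prod_{j\le k,\,j\ne s}(y_s-y_j)}\pmod{g_{m+1}},\qquad y_s-y_j=(j-s)(2p+j+s).$$

Write $\{\mu,b\}=\{-m,\beta\}$ as unordered pairs and apply $\Lambda$. We get $\Lambda(g)=\sum_{s=0}^m w_s\,g(y_s)$, where

$$w_s=\sum_{k=s}^m\frac{(-1)^s(-m)_k(\beta)_k}{s!\,(k-s)!\,(2p+s)_s(2p+2s+1)_{k-s}}=\binom ms\frac{(\beta)_s\,(2p+s+1-\beta)_{m-s}}{(2p+s)_s\,(2p+2s+1)_{m-s}}. \tag{22}$$

The last step is the Chu–Vandermonde sum ${}_2F_1(-n,B;C;1)=(C-B)_n/(C)_n$. For $\mu=-m$ we have $1/w_0=(2-2a)_m/(1-a)_m$, and $w_s/w_0$ is the discrete weight of [1], with $(-m)_s$ in place of the misprinted $(-m-1)_s$.

*The infinite dimensional case.* For $\operatorname{Re}p,\operatorname{Re}q>0$ put

$$w_{p,q}(x)=\frac2\pi\,x\sinh(\pi x)\,\Gamma(p+ix)\Gamma(p-ix)\Gamma(q+ix)\Gamma(q-ix).$$

This is the weight of [1], since $|\Gamma(\frac12+ix)/\Gamma(2ix)|^2=4x\sinh\pi x$. We show below that

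$$I(p,q):=\int_0^\infty w_{p,q}(x)\,dx=\Gamma(p+q)\,\Gamma\!\left(p+\tfrac12\right)\Gamma\!\left(q+\tfrac12\right). \tag{23}$$

At $y=x^2$ we have $g_k\,w_{p,q}=w_{p+k,q}$, whose integral is $\Gamma(\mu+k)\Gamma(b+k)\Gamma(c)$. Comparison with (21) gives

$$\Lambda(g)=\frac1{\Gamma(\mu)\Gamma(b)\Gamma(c)}\int_0^\infty g(x^2)\,w_{p,q}(x)\,dx. \tag{24}$$

This covers the range $\mu>\frac12-a>0$ in which [1] states the orthogonality relation, and also the case of imaginary $a$. In the rest of the region $\mu,b,c>0$ we may assume $-\frac12<p\le0<q$, by symmetry. Then (24) still holds for every $g_k$ with $k\ge1$. These $g_k$ vanish at $y_0$, so (24) becomes exact when we add the point mass at $y_0$ that makes the total mass 1.

Formula (23) is a limiting case of the de Branges–Wilson integral [13], [14, §3.6]. For completeness we prove it by the classical method of a functional equation. By analytic continuation we may take $p,q>0$. Let

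$$G(z)=\sin(\pi z)\,\Gamma(p+z)\Gamma(p-z)\Gamma(q+z)\Gamma(q-z),\qquad \Psi(z)=(2z-1)(p-z)(q-z)G(z).$$

The function $\Psi$ is holomorphic and decays exponentially in the strip $0\le\operatorname{Re}z\le1$. Hence

$$\Psi(z)-\Psi(z+1)=4z\,G(z)\,(z^2-p^2+\mu b)$$

has integral zero along the imaginary axis. This says that $I(p+1,q)=\mu b\,I(p,q)$, so the ratio of the two sides of (23) has period 1 in $p$.

Now put $x=\sqrt p\,\xi$ and let $p\to\infty$. The product $|\Gamma(p+ix)/\Gamma(p)|^2=\prod_{j\ge0}\big(1+x^2/(p+j)^2\big)^{-1}$ tends to $e^{-\xi^2}$. Its factors with $j\le p$ bound it by $(1+\xi^2/4L)^{-L}$ whenever $p\ge L$. The remaining factor of $w_{p,q}$ is continuous and asymptotic to $2x^{2q}$. Taking $L>q+1$, we obtain by dominated convergence

$$I(p,q)\sim\Gamma(p)^2\,p^{q+1/2}\,\Gamma\!\left(q+\tfrac12\right).$$

The right side of (23) has the same asymptotics, so the ratio is 1.

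We collect what has been proved.

**Theorem.**

1. *The irreducible representations of (1), (2) in which $X$ has an eigenvector correspond bijectively, up to equivalence, to the strings. The string is the spectrum of $-iX$, and it is simple. The finite dimensional and bounded below ones are the $V(a,\mu)$, subject to (8). Their dimension is $m+1$, where $m$ is the least nonnegative integer zero of $(n+\mu)(n+1-a)(n+\mu+a)$, or $\infty$ if there is none.*
2. *Every $V(a,\mu)$ has the differential operator model (3), (10) with basis $t^n$, and the difference operator model (18), (20) with basis (17). The map (16) intertwines them.*
3. *$V(a,\mu)$ is unitary exactly in the cases of the table, where $n_0$ is a positive integer and $0<\tau<1$. The inner product is unique up to scale. In the differential model it is given by (12) and (14), with reproducing kernel (15). In the difference model it is given by (21), and by the measure listed in the last column.*

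| representation | parameter range | measure for the difference model |
|---|---|---|
| dimension $m+1$ | $\mu=-m$, and $a<1$ or $a+\mu>0$ | (22) |
| infinite dimensional | $\mu>0$, $a<1$, $a+\mu>0$ | (24), with at most one point mass added |
| infinite dimensional | $\mu=-n_0+\tau$, $n_0<a<n_0+1$ | |
| infinite dimensional | $\mu=-n_0+\tau$, $-\tau<a<1-\tau$ | |
| dimension $m+1$ | $a=m+1$ or $a+\mu=-m$; $\mu$ real, with $-m-1<\mu<1-m$ if $m\ge1$ | (22) |
| infinite dimensional | $\mu=1$, $a\neq0$ imaginary | (24) |

The first four rows are the table of [1], which gives only differential models for the third and fourth. The last two rows are not listed there. In particular, finite dimensionality does not force $\mu=-m$.

## 5 Conclusions and prospects

After the standard reduction to raising and lowering operators, the models of S3 rest on the identity (11). It triangularizes $L_1$ and gives an explicit intertwining operator between the differential and difference models. The finite and infinite dimensional difference models thereby become one construction. Neither needs a separate check of the structure equations, and the orthogonality of their bases is inherited from that of the monomials.

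The point $t=-1$ about which we expanded is the double zero of the leading coefficient $t(1+t)^2$ of $L_1$. Other differential models in [4], such as that of the singular isotropic oscillator, have a leading coefficient of the same form, and it is natural to try the same expansion for them.
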